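\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\maxroot}{maxroot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cone}{\mathcal{C}}
\title{Polar derivatives, largest roots and finite free convolutions of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kunisky, Spielman and Yu showed that the largest root of the finite free convolution $p^\ell\boxplus q^\ell$ of two real rooted polynomials is non-decreasing along $\ell=1,2,4,8,\dots$. We prove the comparison for every exponent: for all $k\ge1$, the largest root of $p\boxplus q$ is at most that of $p^k\boxplus q^k$, and to the right of the latter root we have $p^k\boxplus q^k\le(p\boxplus q)^k$. The same holds for the multiplicative convolution. Unlike the case $k=2$, the inequality need not hold on the whole real line, and the proof uses polar derivatives in place of a sum of squares. We do not settle whether the largest root is monotone from each $\ell$ to $\ell+1$.
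\end{abstract}

\section{Introduction}

The finite free convolutions of Marcus, Spielman and Srivastava \cite{MSS} are the expected characteristic polynomials of sums and products of randomly rotated matrices. Given $p(x)=\prod_{i=1}^n(x-a_i)$ and $q(x)=\prod_{i=1}^n(x-b_i)$, they are
\[
p\boxplus q=\frac1{n!}\sum_{\pi\in S_n}\prod_{i=1}^n\bigl(x-a_i-b_{\pi(i)}\bigr),\qquad
p\boxtimes q=\frac1{n!}\sum_{\pi\in S_n}\prod_{i=1}^n\bigl(x-a_ib_{\pi(i)}\bigr).
\]
A convolution is always taken in the common degree of its two arguments. Suppose the $a_i$ and $b_i$ are real. Then $p\boxplus q$ is real rooted by a theorem of Walsh \cite{Wal}. So is $p\boxtimes q$ when the $b_i$ are non-negative, by a theorem of Szeg\H{o} \cite{Sze}.

Passing from $p$ to $p^\ell$ leaves the root distribution $\mu_p$ unchanged. The polynomials
\[
F_\ell:=p^\ell\boxplus q^\ell,\qquad \ell=1,2,\dots,
\]
are therefore all finite models of the same free convolution $\mu_p\boxplus\mu_q$. Their root distributions converge to it \cite[Corollary 5.5]{AP}, and their roots never pass the right end point $\rho$ of its support (\cite{MSS}, see also the proof of \cite[Corollary 1.6]{Yu}). It follows that $\maxroot F_\ell\to\rho$. How these largest roots compare with one another is a finer question, and the first answer is recent.

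\begin{theorem}[Kunisky--Spielman--Yu {\cite[Theorem 1.6]{KSY}}]\label{ksy}
For monic real rooted $p$ and $q$ of the same degree, $F_2(x)\le F_1(x)^2$ for every $x\in\R$.
\end{theorem}

They prove the analogous inequality for $\boxtimes$, and deduce that $\maxroot F_\ell$ is non-decreasing along the powers of two. Yu \cite{Yu} extended the additive inequality and this consequence to any number of summands. Both papers write $F_1^2-F_2$ as a sum of squares, and so only reach exponents obtained by doubling. This leaves open the comparison for all other exponents, beginning with whether $\maxroot F_1\le\maxroot F_3$.

There is no such identity for $k=3$ or $k=4$. If $p=q=x^2-1$, direct expansion gives $F_1=x^2-2$ and
\begin{equation}\label{example}
F_2=F_1^2-\frac43,\qquad F_3=F_1^3-\frac{12}5F_1,\qquad F_4=F_1^4-\frac{24}7F_1^2+\frac{48}{35}.
\end{equation}
Thus $F_3(0)>F_1(0)^3$ and $F_4(\sqrt2)>F_1(\sqrt2)^4$. Our main theorem says that failures of this kind occur only to the left of the largest root of $F_k$.

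\begin{theorem}\label{add}
Let $p$ and $q$ be monic real rooted polynomials of the same degree and let $k\ge1$. Then
\[
\maxroot(p\boxplus q)\le\maxroot(p^k\boxplus q^k),
\]
and for every $x\ge\maxroot(p^k\boxplus q^k)$,
\[
(p^k\boxplus q^k)(x)\le(p\boxplus q)(x)^k .
\]
\end{theorem}

The same argument covers products.

\begin{theorem}\label{mult}
If in addition the roots of $q$ are non-negative, both conclusions of Theorem \ref{add} hold with $\boxtimes$ in place of $\boxplus$.
\end{theorem}

Applying Theorem \ref{add} to $p^\ell$ and $q^\ell$ gives the following.

\begin{corollary}\label{div}
If $\ell$ divides $\ell'$, then $\maxroot F_\ell\le\maxroot F_{\ell'}$. In particular, $F_1$ has the smallest largest root among all the $F_\ell$, and $\maxroot F_\ell$ converges monotonically to $\rho$ along every infinite chain $\ell_1\mid\ell_2\mid\cdots$ of distinct integers.
\end{corollary}

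Repeated differentiation is a special case of the multiplicative convolution, which yields a statement involving a single polynomial.

\begin{corollary}\label{der}
Let $p$ be real rooted of degree $n$. For $0\le m<n$ and $k\ge1$,
\[
\maxroot p^{(m)}\le\maxroot\,(p^k)^{(km)} .
\]
\end{corollary}

Reflecting the roots gives the corresponding statements about smallest roots.

\begin{remark}
The full question is whether $\maxroot F_\ell\le\maxroot F_{\ell+1}$ for every $\ell$. Corollary \ref{div} falls short of this: it does not compare $F_2$ with $F_3$. It is also restricted to two summands, whereas \cite{Yu} allows any number of summands when $k=2$.
\end{remark}

The value of $p\boxplus q$ at a point is obtained from $p$ by taking $n$ polar derivatives. The key observation is that a derivative of a product of copies of $p$ and of its derivative is best spent on a copy that has not been differentiated yet. The error made in doing so is a positive combination of polynomials with a double root removed, and its sign can be controlled above the roots. Removing one variable at a time, at the cost of a univariate inequality, is the scheme of Gurvits's proof of the van der Waerden bound \cite{Gur}. The view of the convolution as a hyperbolic polynomial in the roots of its arguments is taken from Leake and Ryder \cite{LR}.

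\section{Polarization and the hyperbolicity cone}

Let $f$ be a polynomial of degree at most $N$ in the variable $w$, and let $y\in\R^N$. We write $\langle f,y\rangle$ for the polarization of $f$. This is the unique symmetric multi-affine function of $y$ that equals $f(w)$ at $y=w\one$. It is linear in $f$, and if $L_1,\dots,L_N$ have degree at most one, then
\begin{equation}\label{pol}
\Bigl\langle\prod_{j=1}^NL_j,\,y\Bigr\rangle=\frac1{N!}\sum_{\pi\in S_N}\prod_{j=1}^NL_j(y_{\pi(j)}).
\end{equation}
Consider the homogeneous polynomial
\[
\Pi(y,a)=\Bigl\langle\prod_{j=1}^N(w-a_j),\,y\Bigr\rangle,\qquad (y,a)\in\R^N\times\R^N .
\]
The polynomial $t\mapsto\Pi(y+t\one,a)$ is the additive convolution of the polynomials with roots $a$ and $-y$. By Walsh's theorem, $\Pi$ is hyperbolic with respect to $(\one,0)$. Let
\[
\Cone=\{(y,a):\Pi(y+t\one,a)\ne0\text{ for all }t\ge0\}.
\]
We use the following standard facts about hyperbolic polynomials \cite{Gar,Ren}.

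\begin{theorem}[G\aa rding]\label{gar}
The set $\Cone$ has these properties.
\begin{enumerate}
\item It is an open convex cone, and it is the connected component of $\{\Pi\ne0\}$ containing $(\one,0)$. In particular $\Cone+\overline\Cone=\Cone$.
\item For $v\in\Cone$ and any $z$, the polynomial $t\mapsto\Pi(z+tv)$ is real rooted, and $z+tv\in\Cone$ exactly when $t$ exceeds its largest root.
\item For $v,v'\in\overline\Cone$, the mixed directional derivative $D_vD_{v'}\Pi$ is non-negative on $\overline\Cone$.
\end{enumerate}
\end{theorem}

The set $\{\min_i y_i>\max_j a_j\}$ is convex, contains $(\one,0)$, and $\Pi$ is positive on it. It therefore lies in $\Cone$. Consequently $\overline\Cone$ contains the vectors $(0,-e_j)$, and the vectors $(z,0)$ with $z\ge0$.

Call $f$ \emph{admissible} if it is real rooted with positive leading coefficient. Let $f$ be admissible of degree $N\ge1$, with root vector $a$. We say that $y\in\R^N$ \emph{lies above} $f$ if $(y,a)\in\Cone$, and \emph{lies weakly above} $f$ if $(y,a)\in\overline\Cone$.

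\begin{lemma}\label{segment}
Let $f$ be admissible of degree $N$, let $y\in\R^N$ and let $c\ge\max_iy_i$. Then $y$ lies above $f$ if and only if $c>\maxroot f$ and $\langle f,\cdot\rangle$ is positive on the closed segment from $y$ to $c\one$.
\end{lemma}

\begin{proof}
Suppose $y$ lies above $f$. Since $(c\one-y,0)\in\overline\Cone$, every point of the segment lies above $f$, so $\langle f,\cdot\rangle$ is positive there. At the end point $c\one$ this says that $f(c+t)\neq0$ for all $t\ge0$.

Conversely, if $c>\maxroot f$ then $c\one$ lies above $f$. A segment starting at $c\one$ on which $\langle f,\cdot\rangle$ does not vanish stays in the same connected component.
\end{proof}

The next lemma is Theorem \ref{gar}(3), read after a M\"obius transformation that sends $c$ to infinity.

\begin{lemma}\label{positive}
Let $f$ be admissible of degree $N\ge2$, and let $y$ lie weakly above $f$. Suppose that the entries of $y$ and the roots of $f$ are all at most $c$. If $\mu$ is a multiple root of $f$, then
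\[
\Bigl\langle\frac{(c-w)^2}{(w-\mu)^2}\,f,\;y\Bigr\rangle\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is monic, with roots $a_1=a_2=\mu,a_3,\dots,a_N$. Replace $y$ by $y+\varepsilon\one$ and $c$ by $c+2\varepsilon$, and let $\varepsilon\downarrow0$ at the end. This allows us to assume that $(y,a)$ belongs to the convex set
\[
U=\Cone\cap\{\text{all coordinates are less than }c\}.
\]
Let $\phi(w)=1/(c-w)$, applied to vectors coordinatewise. We have
\begin{equation}\label{mobius}
\phi(s)-\phi(t)=\frac{s-t}{(c-s)(c-t)} .
\end{equation}
By (\ref{pol}) and (\ref{mobius}), $\Pi\circ\phi$ is a positive multiple of $\Pi$ at each point of $U$. Thus $\Pi$ is positive on the connected set $\phi(U)$. Since $\phi$ is increasing on $(-\infty,c)$, this set contains points all of whose $y$-coordinates exceed all their $a$-coordinates. Hence $\phi(U)\subset\Cone$.

Now apply Theorem \ref{gar}(3) at the point $(\phi(y),\phi(a))$, in the directions $(0,-e_1)$ and $(0,-e_2)$. It gives
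\[
\frac1{N!}\sum_{\pi\in S_N}\prod_{j\ge3}\bigl(\phi(y_{\pi(j)})-\phi(a_j)\bigr)\ge0 .
\]
Multiply by the positive number $\prod_{i}(c-y_i)\prod_{j\ge3}(c-a_j)$ and use (\ref{mobius}) again, to get
\[
\frac1{N!}\sum_{\pi\in S_N}(c-y_{\pi(1)})(c-y_{\pi(2)})\prod_{j\ge3}(y_{\pi(j)}-a_j)\ge0 .
\]
By (\ref{pol}), this is the claim.
\end{proof}

These two lemmas give a comparison principle.

\begin{proposition}\label{compare}
Let $f$ and $g$ be admissible of degree $N$, with all their roots less than $c$. Suppose that
\[
g=f-\sum_i\gamma_i\,\frac{(c-w)^2}{(w-\mu_i)^2}\,f,
\]
where $\gamma_i\ge0$ and each $\mu_i$ is a multiple root of $f$. If $y$ lies above $g$ and $\max_iy_i\le c$, then $y$ lies above $f$ and $\langle g,y\rangle\le\langle f,y\rangle$.
\end{proposition}

\begin{proof}
Suppose that $\langle f,\cdot\rangle$ vanishes somewhere on the segment from $y$ to $c\one$. Let $z$ be the zero closest to $c\one$. We have $z\neq c\one$, because $f(c)>0$. By Lemma \ref{segment}, the points strictly between $z$ and $c\one$ lie above $f$, so $z$ lies weakly above $f$. Lemma \ref{positive} now gives $\langle g,z\rangle\le\langle f,z\rangle=0$. This contradicts Lemma \ref{segment} for $g$.

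Therefore $\langle f,\cdot\rangle$ is positive on the segment, and $y$ lies above $f$. The inequality follows from Lemma \ref{positive}, applied at $y$.
\end{proof}

\section{Polar derivatives of powers}

Fix $c\in\R$. For $f$ of degree $N\ge1$, the normalized polar derivative at $c$ is
\[
\Delta f=f+\frac{c-w}{N}\,f' .
\]
It records the effect of setting one polarized variable equal to $c$:
\begin{equation}\label{remove}
\langle f,(y,c)\rangle=\langle\Delta f,y\rangle,\qquad y\in\R^{N-1}.
\end{equation}
Indeed, both sides are symmetric and multi-affine in $y$, and they agree at $y=w\one$. If $f$ and $g$ have degrees $N$ and $M$, the product rule reads
\begin{equation}\label{product}
\Delta(fg)=\frac{N\,g\,\Delta f+M\,f\,\Delta g}{N+M}.
\end{equation}
The substitution $s=1/(c-w)$ turns $\Delta$ into ordinary differentiation. Precisely, if $h(s)=s^Nf(w)$, then
\begin{equation}\label{subst}
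h'(s)=Ns^{N-1}(\Delta f)(w).
\end{equation}

\begin{lemma}\label{polar}
Let $f$ be admissible of degree $N\ge1$, with all roots less than $c$. Then $\Delta f$ is admissible of degree $N-1$, with all roots less than $c$. If $N\ge2$ and $y\in\R^{N-1}$ has entries at most $c$, then $(y,c)$ lies above $f$ if and only if $y$ lies above $\Delta f$.
\end{lemma}

\begin{proof}
If $f=\alpha\prod_j(w-a_j)$, then $h(s)=\alpha\prod_j((c-a_j)s-1)$ is admissible of degree $N$ with positive roots. By Rolle's theorem, $h'/N=\alpha'\prod_{i=1}^{N-1}(s-\nu_i)$ with $\alpha'>0$ and $\nu_i>0$. By (\ref{subst}),
\[
\Delta f=\alpha'\prod_{i=1}^{N-1}\nu_i(w-\mu_i),\qquad\mu_i=c-\frac1{\nu_i}<c .
\]
The last assertion follows from (\ref{remove}) and Lemma \ref{segment}.
\end{proof}

Newton's inequality says that $(\Delta p)^2-p\,\Delta^2p$ is non-negative. We need this in a form that refers to the roots of $\Delta p$.

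\begin{lemma}\label{newton}
Let $p$ be admissible of degree $n\ge2$, with all roots less than $c$. Put $p_1=\Delta p$ and $p_2=\Delta p_1$. There are roots $\mu_i$ of $p_1$ and numbers $\gamma_i\ge0$ such that
\[
p_1^2-p\,p_2=\sum_i\gamma_i\,\frac{(c-w)^2}{(w-\mu_i)^2}\,p_1^2 .
\]
\end{lemma}

\begin{proof}
Let $h(s)=s^np(w)$, which is real rooted of degree $n$. The poles of $h/h'$ are the zeros $\nu_i$ of $h'/h$. They are real, and $(h'/h)'(\nu_i)<0$. Hence they are simple poles with negative residues, and
\[
\frac h{h'}=\frac sn+\text{const}-\sum_i\frac{\beta_i}{s-\nu_i},\qquad\beta_i>0 .
\]
Differentiating this gives
\[
\frac{n-1}n-\frac{hh''}{h'^2}=\sum_i\frac{\beta_i}{(s-\nu_i)^2}.
\]
By (\ref{subst}), $h'=ns^{n-1}p_1$ and $h''=n(n-1)s^{n-2}p_2$. The left side therefore equals $\frac{n-1}n(1-pp_2/p_1^2)$. On the right side, $\mu_i=c-1/\nu_i$ is a root of $p_1$, and $s-\nu_i=(w-\mu_i)/((c-w)(c-\mu_i))$. The claim follows with $\gamma_i=\frac n{n-1}\beta_i(c-\mu_i)^2$.
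\end{proof}

We can now compare $k$ derivatives of $p^k$ with one derivative of each of its $k$ factors.

\begin{proposition}\label{step}
Let $p$ be admissible of degree $n\ge2$, with all roots less than $c$. Let $Y\in\R^{k(n-1)}$ have entries at most $c$, and let $Y_0\in\R^{kn}$ be $Y$ followed by $k$ copies of $c$. If $Y_0$ lies above $p^k$, then $Y$ lies above $(\Delta p)^k$ and
\[
\langle p^k,Y_0\rangle\le\langle(\Delta p)^k,Y\rangle .
\]
\end{proposition}

\begin{proof}
Define $p_1$ and $p_2$ as in Lemma \ref{newton}. For $0\le m\le k$, put
\[
H_m=p_1^m\,p^{k-m},
\]
and let $Y_m$ be $Y$ followed by $k-m$ copies of $c$. By Lemma \ref{polar}, $H_m$ is admissible of degree $kn-m$, with all roots less than $c$. We show that, for $m<k$, if $Y_m$ lies above $H_m$, then $Y_{m+1}$ lies above $H_{m+1}$ and
\begin{equation}\label{chain}
\langle H_m,Y_m\rangle\le\langle H_{m+1},Y_{m+1}\rangle .
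\end{equation}
Chaining these statements proves the proposition.

By Lemma \ref{polar} and (\ref{remove}), $Y_{m+1}$ lies above $\Delta H_m$, and $\langle H_m,Y_m\rangle=\langle\Delta H_m,Y_{m+1}\rangle$. For $m=0$ we have $\Delta H_0=H_1$ by (\ref{product}), and we are done. For $m\ge1$, (\ref{product}) gives
\begin{align*}
\Delta H_m&=\frac{(k-m)n\;p_1^{m+1}p^{k-m-1}+m(n-1)\;p_1^{m-1}p_2\,p^{k-m}}{kn-m}\\
&=H_{m+1}-\frac{m(n-1)}{kn-m}\;p_1^{m-1}p^{k-m-1}\,(p_1^2-p\,p_2).
\end{align*}
By Lemma \ref{newton}, this becomes
\[
\Delta H_m=H_{m+1}-\frac{m(n-1)}{kn-m}\sum_i\gamma_i\,\frac{(c-w)^2}{(w-\mu_i)^2}\,H_{m+1}.
\]
Each $\mu_i$ is a root of $H_{m+1}$ of multiplicity at least $m+1\ge2$. Proposition \ref{compare}, with $f=H_{m+1}$ and $g=\Delta H_m$, shows that $Y_{m+1}$ lies above $H_{m+1}$ and that (\ref{chain}) holds.
\end{proof}

\section{Comparison of the convolutions}

For $y\in\R^n$, let $y^{[k]}\in\R^{kn}$ be the vector in which each entry of $y$ is repeated $k$ times. All the results in the introduction come from the following statement.

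\begin{theorem}\label{master}
Let $p$ be admissible of degree $n\ge1$, let $y\in\R^n$ and let $k\ge1$. If $y^{[k]}$ lies above $p^k$, then $y$ lies above $p$ and
\[
\langle p^k,y^{[k]}\rangle\le\langle p,y\rangle^k .
\]
\end{theorem}

\begin{proof}
We use induction on $n$. When $n=1$, both sides equal $p(y)^k$, and both conditions say that $y$ exceeds the root of $p$.

Let $n\ge2$. By symmetry we may write $y=(y',c)$, where $c$ is the \emph{largest} entry of $y$. Lemma \ref{segment} shows that all roots of $p$ are less than $c$. By Proposition \ref{step}, $(y')^{[k]}$ lies above $(\Delta p)^k$ and
\[
\langle p^k,y^{[k]}\rangle\le\langle(\Delta p)^k,(y')^{[k]}\rangle .
\]
The polynomial $\Delta p$ is admissible of degree $n-1$. By the induction hypothesis, $y'$ lies above $\Delta p$, and the right side is at most $\langle\Delta p,y'\rangle^k$. Finally, Lemma \ref{polar} shows that $y$ lies above $p$, and $\langle\Delta p,y'\rangle=\langle p,y\rangle$ by (\ref{remove}).
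\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Let $b$ be the root vector of $q$, and put $y=x\one-b$. By (\ref{pol}),
\[
\langle p,y\rangle=F_1(x),\qquad\langle p^k,y^{[k]}\rangle=F_k(x).
\]
By definition, $y$ lies above $p$ exactly when $x>\maxroot F_1$, and $y^{[k]}$ lies above $p^k$ exactly when $x>\maxroot F_k$. Theorem \ref{master} shows that every $x>\maxroot F_k$ satisfies $x>\maxroot F_1$ and $F_k(x)\le F_1(x)^k$. Letting $x$ decrease to $\maxroot F_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose first that all $b_i>0$. Put $v=(1/b_1,\dots,1/b_n)$, $B=\prod_ib_i$ and $y=xv$. By (\ref{pol}),
\[
(p\boxtimes q)(x)=B\,\langle p,y\rangle,\qquad(p^k\boxtimes q^k)(x)=B^k\langle p^k,y^{[k]}\rangle .
\]
Since $(v,0)\in\Cone$, Theorem \ref{gar}(2) shows that $y$ lies above $p$ exactly when $x>\maxroot(p\boxtimes q)$. The same applies to the $k$'th powers. We conclude from Theorem \ref{master} as before.

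If some $b_i$ vanish, replace every $b_i$ by $b_i+\varepsilon$ and let $\varepsilon\downarrow0$. The convolutions are monic of fixed degree, so their values and largest roots converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{der}]
After scaling and translating, we may assume that $p$ is monic with positive roots. The roots of its derivatives are then positive as well. Take $q=x^m(x-1)^{n-m}$. Then $p\boxtimes q$ is $x^m$ times the average of the products of $n-m$ of the linear factors of $p$. It is thus a positive multiple of $x^mp^{(m)}$. Likewise, $p^k\boxtimes q^k$ is a positive multiple of $x^{km}(p^k)^{(km)}$. Apply Theorem \ref{mult}.
\end{proof}

\section{Conclusion}

We close with a comment on the range in which the inequality holds, and one on what the method leaves open.

\subsection{The range of the inequality}

Both $F_k$ and $F_1^k$ are averages over matchings between $k$ copies of the roots of $p$ and $k$ copies of the roots of $q$. In $F_1^k$ each copy of $p$ is matched to its own copy of $q$, while in $F_k$ all copies are pooled. Theorem \ref{add} says that pooling can only lower the value to the right of the roots. This region generally includes points at which some of the factors $x-a_i-b_j$ are negative.

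The condition $x\ge\maxroot F_k$ cannot be relaxed to $x\ge\maxroot F_1$. In (\ref{example}), the inequality for $k=4$ fails at $x=\sqrt2=\maxroot F_1$. Equality holds throughout Theorem \ref{add} when $p$ or $q$ has only one distinct root.

\subsection{Consecutive exponents}

To compare $F_{\ell+1}$ with $F_\ell$ along the same lines, one would split $p^{\ell+1}$ into the unequal factors $p^\ell$ and $p$. After the first group of polar derivatives, these become $\Delta^\ell(p^\ell)$ and $\Delta p$, which are no longer powers of a common polynomial. Lemma \ref{newton} compares only consecutive derivatives of one polynomial, so Proposition \ref{step} does not extend to this splitting. We have neither a proof of $\maxroot F_\ell\le\maxroot F_{\ell+1}$ for $\ell\ge2$ nor a counterexample.

\begin{thebibliography}{99}

\bibitem{AP} O. Arizmendi and D. Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A \textbf{155} (2018), 244--266.

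\bibitem{Gar} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{Gur} L. Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. \textbf{15} (2008), R66.

\bibitem{KSY} D. Kunisky, D. A. Spielman and X. Yu, \emph{Inequalities for rank-two permanents and finite free convolutions}, arXiv:2608.28520.

\bibitem{LR} J. Leake and N. Ryder, \emph{On the further structure of the finite free convolutions}, arXiv:1811.06382.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022), 807--848.

\bibitem{Ren} J. Renegar, \emph{Hyperbolic programs, and their derivative relaxations}, Found. Comput. Math. \textbf{6} (2006), 59--79.

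\bibitem{Sze} G. Szeg\H{o}, \emph{Bemerkungen zu einem Satz von J. H. Grace \"uber die Wurzeln algebraischer Gleichungen}, Math. Z. \textbf{13} (1922), 28--55.

\bibitem{Wal} J. L. Walsh, \emph{On the location of the roots of certain types of polynomials}, Trans. Amer. Math. Soc. \textbf{24} (1922), 163--180.

\bibitem{Yu} X. Yu, \emph{Generalization of an inequality for finite free additive convolution}, arXiv:2612.39513.

\end{thebibliography}
\end{document}
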